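\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{\bf A Short Proof for the Single-shot Locating of Multiple Electromagnetic Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Liu, Shang and Sun that one electric far-field pattern locates several small, well-separated scatterers, each of which is a perfect conductor or a homogeneous medium. Both kinds of component are described by the same volume equation. For a conductor, one restricts the unknowns to curl-free and divergence-free fields. The static part of the equation is coercive, and a Neumann series then gives the far field of the whole configuration. The proof uses no layer potentials, quotes no low-frequency expansion, and makes no exception for interior eigenvalues. The same equation yields the companion theorem for obstacles of regular size, where we make explicit a non-proportionality condition used in the original argument.
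\end{abstract}

\section{Introduction}

We consider the problem of finding the positions of several electromagnetic (EM) scatterers from the far field produced by one plane wave. Problems of this kind arise in radar and in non-destructive testing; see \cite{CK} for the general theory and \cite{Pot} for sampling methods that only require inner products with the data. Li, Liu, Shang and Sun \cite{LLSS} proposed two such methods and justified them by two theorems. Our purpose is to simplify that justification. We begin with the forward problem.

Let $\omega>0$, $\theta'\in\Sp$ and $p\in\R^3\setminus\{0\}$ be fixed, with $p\cdot\theta'=0$. The incident wave is
\[
(E^i,H^i)(x)=e^{i\omega\theta'\cdot x}\,(p,\theta'\wedge p).
\]
The scatterer $\Omega$ consists of a penetrable part, with permittivity $\varepsilon$, permeability $\mu$ and conductivity $\sigma$, and a perfectly conducting part $\Omega_o$. Outside $\Omega$ we have $\varepsilon=\mu=1$ and $\sigma=0$. With $\gamma:=\varepsilon+i\sigma/\omega$, the total fields $E,H\in H_{loc}(\mathrm{curl};\R^3\setminus\overline{\Omega}_o)$ satisfy
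\begin{equation}\label{eq:Maxwell}
\begin{cases}
\nabla\wedge E=i\omega\mu H,\quad \nabla\wedge H=-i\omega\gamma E & \text{in }\R^3\setminus\overline{\Omega}_o,\\
\nu\wedge E=0 & \text{on }\partial\Omega_o,
\end{cases}
\end{equation}
and $(E-E^i,H-H^i)$ satisfies the Silver--M\"uller radiation condition. As in \cite{LLSS}, we take as known that this problem has at most one solution \cite{CK,Ned}. The far-field pattern $A(\theta;\Omega)$ is defined by
\[
(E-E^i)(x)=\frac{e^{i\omega|x|}}{|x|}A\Big(\frac{x}{|x|};\Omega\Big)+\bO(|x|^{-2}).
\]

The first main theorem of \cite{LLSS} concerns components of size $\rho\ll1$ at mutual distances at least $L\gg1$. It says that an indicator built from $A(\cdot;\Omega)$ peaks at each component. The original proof decouples the components by a system of boundary and volume integral equations, with a separate device at interior eigenvalues. It then quotes the low-frequency expansions of \cite{DK}, once for conductors and once for media. The decoupling error is estimated there as $\bO(1/L)$ for fixed bodies. Since the far field is only of order $\rho^3$, the dependence of this error on $\rho$ must also be controlled. The sequel \cite{LLW} recalls the results of \cite{LLSS} and extends the schemes.

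Small-inclusion expansions have a large literature; see, e.g., \cite{AVV,DK}. The work closest to ours is that of Bouzekri and Sini \cite{BS1,BS2}, who prove point-interaction approximations for much denser clusters. In \cite{BS2}, conductors are brought to a Lippmann--Schwinger form by starting from layer potentials and decomposing the surface density.

Here we write one volume equation directly, for conductors and media together. A single coercivity estimate then gives the decoupling, the dipole expansion and the non-vanishing of the dipoles. Several ingredients are classical. Volume equations for media are treated in \cite{CK,Kir}, and their splitting into a projection and a compact part is used, for instance, in \cite{CLL}. The positivity of the static operator on subspaces goes back to Friedman and Pasciak \cite{FP}, and magnetostatic formulations by potentials and by solenoidal fields appear in \cite{Pas,Fri}. It is also familiar that a conductor behaves at low frequency like a body with $\varepsilon=\infty$ and $\mu=0$. What we add is the observation that, on the right subspaces, this last description is exact at every frequency.

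Section 2 states the results, Section 3 proves them, and Section 4 contains some closing comments.

\section{The locating results}

Let $D_1,\dots,D_l$ be bounded, simply connected Lipschitz domains with connected boundaries, each containing the origin. This class includes the $C^2$ domains with connected exterior considered in \cite{LLSS}. Set
\[
\Omega_j=z_j+\rho D_j,\qquad \Omega=\bigcup_{j=1}^l\Omega_j,\qquad L=\min_{j\ne n}|z_j-z_n|,
\]
with $L=\infty$ if $l=1$. Each $\Omega_j$ is either a perfect conductor or a medium with constant parameters $\varepsilon_j,\mu_j>0$ and $0\le\sigma_j<\infty$. A medium component is understood to differ from the vacuum, that is, $(\gamma_j,\mu_j)\neq(1,1)$. Constants in estimates may depend on $\omega,\theta',p,l$, the shapes and the materials, but never on $\rho$ or on the points $z_j$.

On $\Sp$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the $L^2$ space of tangential fields. We write
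\[
e_z(\theta):=e^{i\omega(\theta'-\theta)\cdot z}.
\]

\subsection{Locating small scatterers}

Let $Y_1^m$, $m=-1,0,1$, be the orthonormal spherical harmonics of order one. Put $U_1^m=2^{-1/2}\,\mathrm{Grad}\,Y_1^m$ and $V_1^m=\theta\wedge U_1^m$. Following \cite{LLSS}, define
\[
K^j=\frac{\|A(\cdot;\Omega_j)\|^2}{\|A(\cdot;\Omega)\|^2},\qquad
I_s(z)=\sum_{m=-1}^{1}\frac{|\langle A(\cdot;\Omega),e_zU_1^m\rangle|^2+|\langle A(\cdot;\Omega),e_zV_1^m\rangle|^2}{\|A(\cdot;\Omega)\|^2}.
\]

\begin{thm}\label{thm:1}
There are positive numbers $K_0^1,\dots,K_0^l$ and $r$, independent of $\rho$ and of the points $z_j$, such that the following hold for every $j$ when $\delta:=\rho+1/L$ is sufficiently small.
\begin{enumerate}
\item[(i)] $K^j=K_0^j+\bO(\delta)$.
\item[(ii)] $I_s(z)\le K_0^j+\bO(\delta)$ for $|z-z_j|\le L/2$, and $I_s(z_j)=K_0^j+\bO(\delta)$.
\item[(iii)] On the ball $|z-z_j|\le r$, the function $I_s$ is strictly concave and attains its maximum at a unique point $z_j^*$. Moreover, $|z_j^*-z_j|=\bO(\delta)$.
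\end{enumerate}
\end{thm}

\begin{rem}
Parts (i) and (ii) are Theorem 2.1 of \cite{LLSS}, with an explicit neighborhood. Part (ii) says that the maximum is achieved at $z_j$ up to the remainder, and part (iii) adds the position of the exact maximum. One cannot require $z_j^*=z_j$ in general. Indeed, for a small fixed $d\ne0$ we have
\[
z_j+\rho D_j=(z_j+\rho d)+\rho(D_j-d).
\]
Thus $z_j$ and $z_j+\rho d$ are both admissible location points for the same function $I_s$, and by (iii) at most one of them is a local maximum point.
\end{rem}

\subsection{Locating regular-sized scatterers}

Now let $\rho=1$, and let all components be perfect conductors with shapes $D_j$ from a known finite class $\mathscr S$. Choose $\Sigma_1\in\mathscr S$ whose pattern $A_*:=A(\cdot;\Sigma_1)$ has the largest norm. We have $A_*\neq0$, since otherwise Rellich's lemma would give $\nu\wedge p=0$ on all of $\partial\Sigma_1$, which is impossible for a bounded domain. Define
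\[
J(z)=\frac{\langle A(\cdot;\Omega),e_zA_*\rangle}{\|A_*\|^2},\qquad I_r^1(z)=|J(z)|,\qquad \widetilde I_r^1(z)=|I_r^1(z)-1|.
\]

\begin{thm}\label{thm:2}
Let $L$ be sufficiently large.
\begin{enumerate}
\item[(i)] Suppose that $D_j=\Sigma_1$ or, more generally, that $A(\cdot;D_j)=\lambda A_*$ for a constant $\lambda$ with $|\lambda|=1$. Then there are $c,C>0$ such that
\[
c|h|^2-C/L\le\widetilde I_r^1(z_j+h)\le C|h|^2+C/L\qquad\text{for }|h|\le1/\omega.
\]
In particular, $\widetilde I_r^1(z)=\bO(1/L)$ for $|z-z_j|<L^{-1/2}$, and $\widetilde I_r^1$ has a local minimum within $\bO(L^{-1/2})$ of $z_j$.
\item[(ii)] Otherwise there are $\epsilon_0,r>0$, independent of $L$, such that $\widetilde I_r^1(z)\ge\epsilon_0+\bO(1/L)$ for $|z-z_j|<r$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:phase}
This is Theorem 2.2 of \cite{LLSS}, with the minimum again located up to a remainder, and with one change of hypothesis. For (ii), that paper assumes that distinct reference obstacles have distinct patterns. Its proof uses a strict Cauchy--Schwarz inequality, which requires the patterns to be non-proportional. By (i), the conclusion of (ii) fails when they differ by a unimodular constant, so our condition is both necessary and sufficient. We do not know whether such a pair of obstacles exists. Distinctness alone is enough if $\widetilde I_r^1$ is replaced by $|J-1|$; see Remark~\ref{rem:J}.
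\end{rem}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

We first set up the volume equation and prove two lemmas. Functions on a bounded domain are extended by zero.

Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$ for $0\le k\le\omega$. For a compactly supported $u=(P,M)\in L^2(\R^3)^6$, define $G_ku=(E,H)\in L^2_{loc}(\R^3)^6$ by
\begin{align*}
E&=(\nabla\operatorname{div}+k^2)(\Phi_k*P)+ik\,\nabla\wedge(\Phi_k*M),\\
H&=(\nabla\operatorname{div}+k^2)(\Phi_k*M)-ik\,\nabla\wedge(\Phi_k*P).
\end{align*}
Since $(\Delta+k^2)\Phi_k$ is minus the Dirac mass, these fields satisfy
\begin{equation}\label{eq:PM}
\nabla\wedge E=ik(H+M),\qquad \nabla\wedge H=-ik(E+P)\qquad\text{in }\R^3.
\end{equation}
For $k>0$ they are radiating, with electric far-field pattern $\frac{k^2}{4\pi}F_ku$, where
\begin{equation}\label{eq:F}
F_ku(\theta):=\int e^{-ik\theta\cdot y}\big(P-(\theta\cdot P)\theta-\theta\wedge M\big)\,dy.
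\end{equation}
For $k=0$ we have $G_0u=-(\Pi P,\Pi M)$, where $\Pi$ is the Fourier multiplier $\xi\xi^T/|\xi|^2$. Thus $\Pi$ and $1-\Pi$ are the orthogonal projections of $L^2(\R^3)^3$ onto the curl-free and the divergence-free fields, respectively.

To a component of shape $D$ we attach closed subspaces $X^e,X^m\subset L^2(D)^3$ and numbers $\alpha,\beta$:
\[
\begin{array}{l|cc|cc}
 & X^e & \alpha & X^m & \beta\\ \hline
\text{medium} & L^2(D)^3 & (\gamma-1)^{-1} & L^2(D)^3 & (\mu-1)^{-1}\\
\text{conductor} & \{\nabla\wedge P=0\text{ in }D\} & 0 & \{\operatorname{div}M=0\text{ in }D\} & -1
\end{array}
\]
For a medium with $\gamma=1$ we take $X^e=\{0\}$ and $\alpha=0$ instead, and likewise $X^m=\{0\}$ and $\beta=0$ if $\mu=1$. At least one of the two spaces is nonzero, and a nonzero one contains the constant fields.

The point of this choice is as follows. Let $k>0$ and $(P,M)\in X:=X^e\times X^m$. Suppose that $(E,H)$ satisfies \eqref{eq:PM} near $\overline D$, and that
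\begin{equation}\label{eq:orth}
E-\alpha P\perp X^e,\qquad H-\beta M\perp X^m\qquad\text{in }L^2(D)^3.
\end{equation}
\emph{Then $(E,H)$ obeys the physical law of the component.} For a medium, we get $P=(\gamma-1)E$ and $M=(\mu-1)H$ in $D$, which turns \eqref{eq:PM} into Maxwell's equations for that medium. For a conductor, $H+M$ belongs to $X^m$ by \eqref{eq:PM} and is orthogonal to $X^m$, so it vanishes in $D$. Then $E$ belongs to $X^e$ by \eqref{eq:PM} and is orthogonal to $X^e$, so
\begin{equation}\label{eq:inside}
E=0,\qquad H=-M\qquad\text{in }D.
\end{equation}
Since $E$ is in $H(\mathrm{curl})$ across $\partial D$, its exterior trace satisfies $\nu\wedge E=0$.

Let $R$ denote restriction to $D$ followed by orthogonal projection onto $X$, and define
\[
T_k:X\to X,\qquad T_ku=R\big((\alpha P,\beta M)-G_ku\big).
\]
For $(E,H)=f+G_ku$, condition \eqref{eq:orth} reads $T_ku=Rf$. On $D\times D$, the kernel of $G_k-G_0$ is built from $\nabla^2(\Phi_k-\Phi_0)$, $k^2\Phi_k$ and $k\nabla\Phi_k$. It is therefore bounded by $Ck|x-y|^{-2}$, which is weakly singular in $\R^3$. Hence
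\begin{equation}\label{eq:pert}
T_k-T_0\ \text{ is compact},\qquad \|T_k-T_0\|\le Ck.
\end{equation}

\begin{lem}\label{lem:1}
There is $c>0$ such that, for all $(P,M)\in X$,
\[
|\langle(\alpha+\Pi)P,P\rangle|\ge c\|P\|^2,\qquad |\langle(\beta+\Pi)M,M\rangle|\ge c\|M\|^2
\]
in $L^2(\R^3)^3$. Consequently $T_0$ is invertible.
\end{lem}

\begin{proof}
For a medium with $\gamma\neq1$ we have $\alpha+1=\alpha\gamma$, so
\[
\langle(\alpha+\Pi)P,P\rangle=\alpha\big(\|(1-\Pi)P\|^2+\gamma\|\Pi P\|^2\big).
\]
The bracket has real part at least $\min(1,\varepsilon)\|P\|^2$. The same argument applies to $M$ if $\mu\ne1$. On a zero space there is nothing to prove.

For a conductor, the two forms equal $\|\Pi P\|^2$ and $-\|(1-\Pi)M\|^2$. On a bounded, simply connected Lipschitz domain with connected boundary, every curl-free $L^2$ field is the gradient of an $H^1$ function, and every divergence-free $L^2$ field is the curl of an $H^1$ field \cite[Ch.~I, Theorems 2.9 and 3.4]{GR}. By the open mapping theorem and Sobolev extension, we can thus write $P=\nabla\varphi$ and $M=\nabla\wedge\psi$ in $D$, with $\|\varphi\|_{H^1(\R^3)}\le C\|P\|$ and $\|\psi\|_{H^1(\R^3)}\le C\|M\|$. Then
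\begin{align*}
\|P\|^2&=\langle P,\nabla\varphi\rangle=\langle\Pi P,\nabla\varphi\rangle\le C\|\Pi P\|\,\|P\|,\\
\|M\|^2&=\langle M,\nabla\wedge\psi\rangle=\langle(1-\Pi)M,\nabla\wedge\psi\rangle\le C\|(1-\Pi)M\|\,\|M\|,
\end{align*}
which proves the estimates.

Finally, $T_0$ acts separately on $X^e$ and $X^m$ through these two forms. Hence $T_0$ and its adjoint are both bounded below.
\end{proof}

The functions $Y_1^m$ span the linear functions of $\theta$. Therefore the six orthonormal fields $U_1^m,V_1^m$ span the space of dipole patterns
\[
\cD=\{\,a-(\theta\cdot a)\theta-\theta\wedge b:\ a,b\in\mathbb C^3\,\}.
\]
We note that
\begin{equation}\label{eq:circle}
\text{if such a pattern vanishes on a great circle, then }a=b=0.
\end{equation}
Indeed, comparing its values at $\theta$ and $-\theta$ shows that $a$ and $b$ are parallel to every $\theta$ on the circle.

\begin{lem}\label{lem:2}
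There are nonzero $A_1,\dots,A_l\in\cD$, with $A_j$ depending only on the shape and material of the $j$th component and on the incident wave, such that for small $\delta$
\begin{equation}\label{eq:exp}
\widetilde A:=\frac{4\pi}{\omega^2\rho^3}A(\cdot;\Omega)=\sum_{j=1}^l e_{z_j}A_j+\bO(\rho)\qquad\text{uniformly on }\Sp.
\end{equation}
\end{lem}

\begin{proof}
Let $X_j$, $R_j$ and $T_{k,j}$ be the objects attached to the $j$th component. Put $k=\omega\rho$ and $f_k(y)=e^{ik\theta'\cdot y}(p,\theta'\wedge p)$. We look for the total field in the form
\[
(E,H)=(E^i,H^i)+G_\omega\sum_{j=1}^l u_j\Big(\frac{\cdot-z_j}{\rho}\Big),\qquad u_j\in X_j.
\]
In the variable $y=(x-z_j)/\rho\in D_j$, this field equals
\[
e^{i\omega\theta'\cdot z_j}f_k+G_ku_j+\sum_{n\ne j}B_{jn}u_n,
\]
where $B_{jn}u_n$ is the field radiated by the $n$th source. The kernel of $G_\omega$ is $\bO(|x-x'|^{-1})$ for $|x-x'|\geq1$, and the change of variables contributes a factor $\rho^3$. Thus $B_{jn}$ has norm $\bO(\rho^3/L)$ from $L^2(D_n)^6$ to $L^2(D_j)^6$. Imposing \eqref{eq:orth} on every component gives the system
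\begin{equation}\label{eq:system}
T_{k,j}u_j-\sum_{n\ne j}R_jB_{jn}u_n=e^{i\omega\theta'\cdot z_j}R_jf_k,\qquad 1\le j\le l.
\end{equation}
Any solution of \eqref{eq:system} produces the solution of \eqref{eq:Maxwell}.

Whenever the inverses $T_{k,j}^{-1}$ exist and are uniformly bounded, and $\rho^3/L$ is small, a Neumann series solves \eqref{eq:system} with
\[
u_j=e^{i\omega\theta'\cdot z_j}T_{k,j}^{-1}R_jf_k+\bO(\rho^3/L).
\]
By \eqref{eq:F} we then have, uniformly on $\Sp$,
\begin{equation}\label{eq:master}
\widetilde A=\sum_{j=1}^l e^{-i\omega\theta\cdot z_j}F_ku_j=\sum_{j=1}^l e_{z_j}F_kT_{k,j}^{-1}R_jf_k+\bO(\rho^3/L).
\end{equation}
For small $\rho$ this applies, because Lemma~\ref{lem:1} and \eqref{eq:pert} give $T_{k,j}^{-1}=T_{0,j}^{-1}+\bO(\rho)$. Also $f_k=f_0+\bO(\rho)$ on $D_j$, and $F_k=F_0+\bO(\rho)$ as maps from $X_j$ to $L^\infty(\Sp)^3$. This proves \eqref{eq:exp} with
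\[
A_j=F_0T_{0,j}^{-1}R_jf_0.
\]

Write $T_{0,j}^{-1}R_jf_0=(P,M)$. Then $A_j$ is the dipole pattern with $a=\int P$ and $b=\int M$. If $X_j^e\ne\{0\}$, then $p\in X_j^e$, so $P\neq0$, and Lemma~\ref{lem:1} gives
\[
p\cdot\overline a=\langle p,P\rangle=\langle(\alpha+\Pi)P,P\rangle\ne0.
\]
In the same way, $b\ne0$ if $X_j^m\ne\{0\}$. Hence $A_j\neq0$ by \eqref{eq:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $w\in C^1(\Sp)$ and $y\ne0$. Take polar coordinates $(t,\phi)$ about $y$ and integrate $e^{-i\omega|y|\cos t}\sin t$ by parts in $t$. This gives
\[
\Big|\int_{\Sp}e_y\,w\,ds\Big|\le \frac{C\|w\|_{C^1}}{|y|}.
\]
If $|h|\le L/2$ and $n\ne j$, then $|z_n-z_j-h|\ge L/2$. So \eqref{eq:exp} implies, for each fixed smooth tangential field $W$,
\begin{equation}\label{eq:local}
\langle\widetilde A,e_{z_j+h}W\rangle=\langle A_j,e_hW\rangle+\bO(\delta)\qquad\text{for }|h|\le L/2.
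\end{equation}
This estimate may be differentiated in $h$, since a derivative only multiplies $W$ by a component of $i\omega(\theta'-\theta)$. In the same way,
\[
\|\widetilde A\|^2=N+\bO(\delta),\qquad N:=\sum_{n=1}^l\|A_n\|^2>0.
\]
Set $K_0^j=\|A_j\|^2/N>0$. Lemma~\ref{lem:2}, applied to $\Omega_j$ alone, now gives (i).

Let $\cP$ be the orthogonal projection onto $\cD$. Use \eqref{eq:local} with $W=U_1^m$ and $W=V_1^m$. By Pythagoras' theorem,
\begin{equation}\label{eq:profile}
I_s(z_j+h)=\frac{\|\cP(e_{-h}A_j)\|^2}{N}+\bO(\delta)=K_0^j-q(h)+\bO(\delta),
\end{equation}
where
\[
q(h):=\frac{\|(1-\cP)(e_{-h}A_j)\|^2}{N}.
\]
The first two derivatives of the remainder are also $\bO(\delta)$. Clearly $q\ge0$, and $q(0)=0$ because $A_j\in\cD$. This proves (ii).

For (iii), expanding $e_{-h}$ gives
\[
q(h)=\frac{\omega^2}{N}\big\|(1-\cP)\big((\theta\cdot h)A_j\big)\big\|^2+\bO(|h|^3).
\]
The quadratic term is positive definite. Indeed, for $h\ne0$ the field $(\theta\cdot h)A_j$ is nonzero and vanishes on a great circle, so it is not in $\cD$ by \eqref{eq:circle}. By \eqref{eq:profile}, there are therefore $c,r>0$ such that, for small $\delta$, the Hessian of $I_s$ is at most $-2c$ times the identity on $|z-z_j|\le r$. Also $\nabla I_s(z_j)=\bO(\delta)$. Thus $I_s$ is strictly concave on this ball, and
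\[
I_s(z_j+h)\le I_s(z_j)+C\delta|h|-c|h|^2\qquad\text{for }|h|\le r.
\]
Its unique maximum point there satisfies $|z_j^*-z_j|\le C\delta/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We first show that $T_\omega$ is invertible for a conductor. By Lemma~\ref{lem:1}, \eqref{eq:pert} and the Fredholm alternative, it suffices to prove injectivity. Let $T_\omega u=0$ with $u=(P,M)$, and put $(E,H)=G_\omega u$. Then \eqref{eq:inside} holds in $D$, and $(E,H)$ vanishes outside $D$ by uniqueness for the exterior problem. So \eqref{eq:PM} gives
\[
\nabla\wedge M=i\omega P\qquad\text{in all of }\R^3.
\]
Hence $\Pi P=0$, and Lemma~\ref{lem:1} gives $P=0$. Then $\Pi M=M$, and the same lemma gives $M=0$.

We may now use \eqref{eq:master} with $\rho=1$. For a single component it has no remainder, so in general
\[
A(\cdot;\Omega)=\sum_{j=1}^l e_{z_j}A(\cdot;D_j)+\bO(1/L).
\]
The argument for \eqref{eq:local} then yields, for $|h|\le L/2$,
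\begin{equation}\label{eq:J}
J(z_j+h)=g(h)+\bO(1/L),\qquad g(h):=\frac{\langle A(\cdot;D_j),e_hA_*\rangle}{\|A_*\|^2}.
\end{equation}
Since $\|A(\cdot;D_j)\|\le\|A_*\|$, we have $|g|\le1$, and so
\[
\widetilde I_r^1(z_j+h)=1-|g(h)|+\bO(1/L).
\]
Moreover, $|g(0)|=1$ exactly when $A(\cdot;D_j)=\lambda A_*$ with $|\lambda|=1$. Part (ii) follows from the continuity of $g$.

In case (i), let $dm=|A_*|^2ds/\|A_*\|^2$, which is a probability measure on $\Sp$. Then
\[
1-|g(h)|^2=\iint\big(1-\cos(\omega(\theta-\eta)\cdot h)\big)\,dm(\theta)\,dm(\eta).
\]
For $|h|\le1/\omega$ this is comparable to $\iint((\theta-\eta)\cdot h)^2\,dm\,dm$. That quadratic form is positive definite, because $m$ is not carried by a plane. Hence $1-|g(h)|$ is comparable to $|h|^2$, which gives the two-sided bound. Comparison with $h=0$ shows that every minimum point on $|h|\le1/\omega$ has $|h|=\bO(L^{-1/2})$. In particular it is an interior point.
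\end{proof}

\begin{rem}\label{rem:J}
The inequality $\|A(\cdot;D_j)\|\le\|A_*\|$ also gives
\[
1-\operatorname{Re}g(0)\ge\frac{\|A(\cdot;D_j)-A_*\|^2}{2\|A_*\|^2}.
\]
By \eqref{eq:J}, $|J-1|$ is therefore bounded away from zero near $z_j$, for large $L$, whenever $A(\cdot;D_j)\ne A_*$. If $D_j=\Sigma_1$, then $|J(z)-1|=\bO(1/L)$ for $|z-z_j|<1/L$. This proves the last assertion of Remark~\ref{rem:phase}.
\end{rem}

\section{Concluding remarks}

Both locating theorems follow from the system \eqref{eq:system}. Its diagonal is inverted by perturbing the static operator when the components are small, and by the Fredholm alternative when they are of regular size. Apart from elementary analysis and the basic properties of $\Phi_k$, the only inputs are uniqueness for the forward problem and the existence of scalar and vector potentials.

As a check on the formulation, let $D$ be a conducting ball. There $\Pi$ acts on constant fields as multiplication by $1/3$, so the static equation gives $P=3p$ and $M=-\frac32\,\theta'\wedge p$. These are the classical Rayleigh values.

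The small-scatterer theorem of \cite{LLSS} is obtained in full, for Lipschitz components and with the position of the exact maxima. For the regular-size theorem, we leave open whether two reference obstacles can have patterns that differ by a unimodular constant other than $1$.

\end{document}
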